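\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\allowdisplaybreaks

\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\ee{\mathbb{E}}
\def\cx{\mathcal{X}}
\def\cz{\mathcal{Z}}
\def\sd{\mathscr{D}}
\def\sj{\mathscr{J}}
\def\one{\mathbf{1}}
\def\ls{\lesssim}
\def\ez{\varepsilon}
\def\MO{\mathrm{MO}}
\def\Lip{\mathrm{Lip}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Universality of John--Nirenberg Spaces and\\ Failure of the Approximation Property
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B35; Secondary 46B03, 46B28, 46E30.\endgraf
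{\it Key words and phrases}. John--Nirenberg space, approximation property, complemented subspace, unconditional basis, cotype, Riesz product.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
We determine the Banach space structure of the John--Nirenberg space $JN_p$, $p\in(1,\infty)$, on $\rn$ or on a cube, in every dimension $n\ge2$. This space contains a complemented copy of the dual of every separable Banach space. It therefore fails the approximation property, unlike $L^p$ and BMO, and its isomorphic type depends on neither $p$ nor $n$. The restriction $n\ge2$ is sharp for universality, because on the line the predual of $JN_p$ has finite cotype. In every dimension, including one, $JN_p$ has no local unconditional structure. Hence its predual and its vanishing subspace have no unconditional basis, and $JN_p$ on a cube is not isomorphic to its dyadic version.}
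\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All scalars in this article are real, $p\in(1,\infty)$, and cubes have edges parallel to the axes. The symbol $\cx$ stands for $\rn$ or for a cube of $\rn$. For a function $f$ integrable on a cube $Q$, let
$$f_Q:=\fint_Q f:=\frac1{|Q|}\int_Q f\quad\text{and}\quad \MO(f,Q):=\fint_Q|f-f_Q|.$$
The following space appeared, together with BMO, in John and Nirenberg \cite{jn}.

\begin{definition}
The \emph{John--Nirenberg space} $JN_p(\cx)$ consists of all $f\in L^1_{\rm loc}(\cx)$, modulo constants, for which
$$\|f\|_{JN_p(\cx)}:=\sup\Big\{\sum_j|Q_j|\,[\MO(f,Q_j)]^p\Big\}^{1/p}<\infty.$$
Here $\{Q_j\}_j$ ranges over all families of non-overlapping cubes in $\cx$.
\end{definition}

One has $\|f\|_{JN_p(\cx)}\le2\|f\|_{L^p(\cx)}$ and, by \cite{jn}, for every cube $Q$,
\begin{equation}\label{JN}
\|f-f_Q\|_{L^{p,\infty}(Q)}\ls\|f\|_{JN_p(Q)}.
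\end{equation}
Dafni et al. \cite{dhky} proved that $JN_p\ne L^p$ and found an atomic predual $HK_{p'}(\cx)$; see \cite{tyyNA} for $\cx=\rn$. Up to an equivalent norm, $HK_{p'}(\cx)$ is the closure in $[JN_p(\cx)]^*$ of the bounded, compactly supported functions of mean zero, and we use this description. It is separable by \eqref{JN}. The \emph{vanishing subspace} $VJN_p(\cx)$ is the closure of the step functions in $JN_p(\cx)$; see Korte and Takala \cite{kt} for equivalent definitions.

Beyond these facts, the structure of $JN_p$ has remained poorly understood; see \cite{dhky} and the survey \cite{tyyM}. This has motivated the study of more tractable relatives. They include the dyadic space of Kinnunen and Myyryl\"ainen \cite{km}, the spaces via congruent cubes of Jia et al. \cite{jia}, and the John--Nirenberg-$Q$ spaces of Tao et al. \cite{tyy}. Very recently, Dafni, Gibara, and Takala \cite{dgt} showed that the Hardy--Littlewood maximal operator does not preserve $JN_p$, although the dyadic analogue of this statement is false.

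At the endpoint $p=\infty$, the basic structural questions have well-known answers. Maurey \cite{m} proved that the Hardy space $H^1$ is isomorphic to dyadic $H^1$, so that it has an unconditional basis and BMO is isomorphic to dyadic BMO. Jones \cite{jones} proved that BMO has the \emph{approximation property}: the identity can be approximated, uniformly on compact sets, by operators of finite rank. Since $JN_p$ lies between $L^p$ and $L^{p,\infty}$ and tends to BMO as $p\to\infty$, one might expect the same of $JN_p$. We prove that it behaves quite differently.
\begin{enumerate}
\item[(i)] If $n\ge2$, the dual of every separable Banach space is isomorphic to a complemented subspace of $JN_p(\cx)$. The space $JN_p(\cx)$ fails the approximation property, and all the spaces $JN_p(\cx)$ with $p\in(1,\infty)$ and $n\ge2$ are isomorphic to one another.
\item[(ii)] If $n=1$, then $\ell^1$ is not complemented in $JN_p(\cx)$. Thus the spaces on the line are not isomorphic to those in (i).
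\item[(iii)] For no $n\ge1$ is $JN_p(\cx)$ isomorphic to a complemented subspace of a Banach lattice. Neither $HK_{p'}(\cx)$ nor $VJN_p(\cx)$ has an unconditional basis, of wavelets or of any other kind.
\end{enumerate}
The first space without the approximation property was constructed by Enflo \cite{e}. Examples that were not built for the purpose are rare, the best known being the space of bounded operators on $\ell^2$ (Szankowski \cite{sz}). By (i), such an example was already present in the 1961 article \cite{jn}.

We now describe the contents of the remaining sections.

Section \ref{s2} contains the main tool. We repeat a function $u$ at many scales, with amplitudes given by a Riesz product of a weight $h$. If $h$ dominates the oscillation of $u$, the sum stays bounded in $JN_p$ (Proposition \ref{p-sum}). Conversely, averaging an arbitrary $f\in JN_p$ over these scales produces a function whose oscillation is dominated by $h$ (Proposition \ref{p-av}). The constants do not depend on $h$. Sums with growing amplitudes on Cantor-like sets go back, in this subject, to \cite{dhky}.

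In Section \ref{s3} we prove (i); see Theorems \ref{t-sum} and \ref{t-main}. The key is Lemma \ref{l-cross}, which encodes any finite metric space in a weight $h$ by means of crossing strips of two very different widths. The passage from there to arbitrary dual spaces uses classical arguments of Lindenstrauss \cite{l} and Johnson \cite{j}.

Section \ref{s4} treats the line. Theorem \ref{t-cot}, which is in the spirit of Pisier's theorem \cite{pi} on the dual of the James space, gives (ii). Theorem \ref{t-lust} gives the sharp rate at which unconditionality fails, and (iii) follows in Corollary \ref{c-lust}.

We close with notation. Let $\zz_+:=\{0,1,\dots\}$, $1/p+1/p'=1$, and $Q_0:=[0,1]^n$. A cube $Q$ has edge length $\ell(Q)$, and $\lambda Q$ is the concentric cube with edge length $\lambda\ell(Q)$. We write $A\ls B$ if $A\le CB$, where $C$ depends only on $n$ and the exponents, and $A\sim B$ if $A\ls B\ls A$. Expectation is denoted by $\ee$, and $\epsilon_i$, $\epsilon_i'$ are independent random signs.

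\section{Riesz Products in John--Nirenberg Spaces}\label{s2}

Here $n\ge1$ is arbitrary. We build functions in $JN_p$ in Subsection \ref{s21} and recover their building blocks in Subsection \ref{s22}.

\subsection{A Uniform Norm Estimate}\label{s21}

\begin{definition}\label{d-pat}
Let $\theta:=1-9^{-n-1}$. Given $M\in3\nn$, divide $Q_0$ into $M^n$ equal cubes, called \emph{cells}. A pair $(M,h)$ is a \emph{pattern} if $h:Q_0\to[0,\infty)$ is constant on each cell and
$$\int_{Q_0}h^p=1,\qquad h\ge1\ \text{on}\ Q_0\setminus\tfrac13Q_0,\qquad|\{h>0\}|\le\theta.$$
A function $u$ is \emph{adapted} to $(M,h)$ if it is constant on each cell, $|u|\le\one_{\frac13Q_0}$, and
$$\inf_{c\in\rr}\int_Q|u-c|\le\int_Qh\quad\text{for every cube }Q\subset Q_0.$$
\end{definition}

Fix patterns $\{(M_k,h_k)\}_{k\in\zz_+}$. Let $s_0:=1$ and $s_{k+1}:=s_k/M_k$. Let $\sd_k$ be the subdivision of $Q_0$ into closed cubes of edge length $s_k$. For $R\in\sd_k$, let $\tau_R$ be the map of the form $x\mapsto x_R+s_kx$ from $Q_0$ onto $R$. Define $W_0:=\one_{Q_0}$ and
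$$W_{k+1}:=W_k\cdot(h_k\circ\tau_R^{-1})\quad\text{on each }R\in\sd_k,$$
with $W_{k+1}:=0$ outside $Q_0$. The function $W_k$ has a constant value $W(R)$ on $R\in\sd_k$, and
$$\mu(R):=W(R)^p|R|=\int_RW_i^p\quad\text{for all }i\ge k.$$
In particular, $\sum_{R\in\sd_k}\mu(R)=1$. Moreover,
\begin{equation}\label{thin}
|R\cap\{W_k>0\}|\le\theta^{k-j}|R|\quad\text{for }R\in\sd_j\text{ and }k\ge j.
\end{equation}

\begin{proposition}\label{p-sum}
For each $k\in\zz_+$ and $R\in\sd_k$, let $u_R$ be adapted to $(M_k,h_k)$. Then the series
\begin{equation}\label{F}
F:=\sum_{k\in\zz_+}F_k,\qquad F_k:=\sum_{R\in\sd_k}W(R)\,(u_R\circ\tau_R^{-1})\one_R,
\end{equation}
converges in $L^1(\rn)$, and $\|F\|_{JN_p(\rn)}\le C$ with $C$ depending only on $n$ and $p$.
\end{proposition}

\begin{proof}
Since $|F_k|\le W_k$, the H\"older inequality and \eqref{thin} give $\|F_k\|_{L^1}\le\theta^{k/p'}$. It therefore suffices to treat $F=\sum_{k<K}F_k$ with $K\in\nn$. Write $\mu(E):=\int_EW_K^p$ in this proof. As $\mu(\rn)=1$, it is enough to show that, for every closed cube $Q$,
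\begin{equation}\label{goal}
\inf_{c\in\rr}\int_Q|F-c|\ls|Q|^{1/p'}\mu(Q)^{1/p}.
\end{equation}
Let $k_0$ be the largest $k$ such that $Q$ lies in a cube of $\sd_k$, with $k_0:=-1$ if $Q\not\subset Q_0$. We claim that
\begin{equation}\label{edge}
\int_QW_k^p\le3^{n+1}\mu(Q)\quad\text{for }k_0<k\le K.
\end{equation}

Indeed, let $R\in\sd_k$ be such that the box $B:=Q\cap R$ has positive measure, and let $\delta$ be the length of its shortest edge. Since $Q\not\subset R$, we have $\delta<\ell(Q)$, so this edge ends on a face of $R$ perpendicular to it. Choose $i>k$ with $s_i\le\delta/3<s_{i-1}$. Consider the cubes $P\in\sd_i$ that are contained in $B$ and lie entirely within distance $s_{i-1}/3$ of that face. Note that $s_{i-1}/3$ is a multiple of $s_i$. Hence the union of these cubes is a box of thickness at least $\min\{s_{i-1}/3,2\delta/3\}\ge\delta/9$. In each of the other directions it covers at least one third of the edge of $B$. So its measure is at least $3^{-n-1}|B|$.

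For $k\le j<i$, the cube $R_j\in\sd_j$ containing such a $P$ touches the face, and $P$ does not overlap $\frac13R_j$. Thus $W_k\le W_{k+1}\le\dots\le W_i$ on $P$, and
$$\mu(P)=\int_PW_{\min\{i,K\}}^p\ge W(R)^p|P|.$$
Summing over $P$ and then over $R$ proves \eqref{edge}.

We now estimate the terms $F_k$. Those with $k<k_0$ are constant on $Q$. If $0\le k_0<K$, then adaptedness and \eqref{edge} give
$$\inf_{c\in\rr}\int_Q|F_{k_0}-c|\le\int_QW_{k_0+1}\ls|Q|^{1/p'}\mu(Q)^{1/p}.$$
If $k_0<k<K$, then \eqref{edge} gives
$$\int_Q|F_k|\ls|Q\cap\{F_k\ne0\}|^{1/p'}\mu(Q)^{1/p}.$$
Let $j\in\zz_+$ be the least index with $s_j\le3\ell(Q)$. If $k_0<k<j$, then $F_k=0$ on $Q$, because otherwise $Q$ would meet $\frac13R$ for some $R\in\sd_k$ and hence lie in $R$. If $k\ge j$, then $|Q\cap\{F_k\ne0\}|\le7^n\theta^{k-j}|Q|$ by \eqref{thin}, because the cubes of $\sd_j$ meeting $Q$ lie in $7Q$. Summing the geometric series proves \eqref{goal}, and hence Proposition \ref{p-sum}.
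\end{proof}

\subsection{Averages over Generations}\label{s22}

Let $\Gamma\subset\zz_+$ consist of $K$ consecutive integers, and suppose that $(M_k,h_k)=(M,h)$ for all $k\in\Gamma$. For $f\in L^1(Q_0)$, define a function on $Q_0$ by
$$\mathcal A_\Gamma f:=\frac1K\sum_{k\in\Gamma}\sum_{R\in\sd_k}|R|\,W(R)^{p-1}f\circ\tau_R.$$
A \emph{grid cube} is a cube that is a union of cells of $(M,h)$.

\begin{proposition}\label{p-av}
\begin{enumerate}
\item[(i)] Let $\ez>0$. If $K$ is larger than a number depending only on $n$, $p$, $M$, and $\ez$, then, for every grid cube $Q$ and every $f\in JN_p(Q_0)$,
$$\MO(\mathcal A_\Gamma f,Q)\le\Big[\Big(\fint_Qh^p\Big)^{1/p}+\ez\Big]\|f\|_{JN_p(Q_0)}.$$
\item[(ii)] Let $F$ be as in \eqref{F}. Suppose that every $u_R$ has mean zero, and that $u_R=u$ whenever $R\in\sd_k$ with $k\in\Gamma$. Then $\mathcal A_\Gamma F-u$ has the same average on all cells.
\end{enumerate}
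\end{proposition}

\begin{proof}
We begin with (i). Let $\|f\|_{JN_p(Q_0)}\le1$, $w:=\int_Qh^p$, and $o_R:=|\tau_R(Q)|^{1/p}\MO(f,\tau_R(Q))$. Since $|R|W(R)^{p-1}=\mu(R)^{1/p'}|R|^{1/p}$, we have
\begin{equation}\label{av}
|Q|^{1/p}\MO(\mathcal A_\Gamma f,Q)\le\frac1K\sum_{k\in\Gamma}\sum_{R\in\sd_k}\mu(R)^{1/p'}o_R.
\end{equation}
For $R\in\sd_k$ with $k\in\Gamma$, let $N(R)$ be the number of $j\in\Gamma$ with $j<k$ and $R\subset\tau_{R_j}(Q)$, where $R_j\in\sd_j$ contains $R$. If $R'\subsetneq R$ and $\tau_{R'}(Q)$ overlaps $\tau_R(Q)$, then $R'\subset\tau_R(Q)$ because $Q$ is a grid cube, and so $N(R')>N(R)$. Thus the cubes $\tau_R(Q)$ with a given value of $N(R)$ do not overlap. It follows that
$$\sum_{N(R)\le Kw+K^{2/3}}o_R^p\le Kw+2K^{2/3}.$$
The numbers $\mu(R)$ in \eqref{av} add up to $K$. By the H\"older inequality, these $R$ therefore contribute at most $(w+2K^{-1/3})^{1/p}$ to the right-hand side of \eqref{av}.

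Next fix $k\in\Gamma$. Under the probability $\mu$ on $\sd_k$, the events counted by $N$ are independent, and each has probability $w$. By the Chebyshev inequality, the cubes with $N(R)>Kw+K^{2/3}$ have total mass at most $K^{-1/3}$. As $\sum_{R\in\sd_k}o_R^p\le1$, the remaining $R$ contribute at most $K^{-1/(3p')}$ to \eqref{av}. Since $|Q|\ge M^{-n}$, this proves (i).

For (ii), let $R\in\sd_k$ with $k\in\Gamma$. The function $F_j\circ\tau_R$ is constant if $j<k$, equals $W(R)u$ if $j=k$, and has mean zero on every cell if $j>k$. Now use $\sum_{R\in\sd_k}|R|W(R)^p=1$.
\end{proof}

\section{Universality in Dimensions Two and Higher}\label{s3}

The aim of this section is the following theorem, from which we then read off the isomorphic type of $JN_p$. The space of bounded sequences $\{x_i\}_i$ with $x_i\in E_i$, under the supremum norm, is denoted by $(\bigoplus_iE_i)_\infty$.

\begin{theorem}\label{t-sum}
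Let $n\ge2$ and let $\{E_i\}_{i\in\nn}$ be finite-dimensional normed spaces. There exist linear operators
$$S:\Big(\bigoplus_iE_i\Big)_\infty\to JN_p(\cx)\quad\text{and}\quad T:JN_p(\cx)\to\Big(\bigoplus_iE_i\Big)_\infty$$
such that $TS$ is the identity and $\|S\|\,\|T\|\le C$, where $C$ depends only on $n$ and $p$. Moreover, $S$ maps finitely supported sequences to step functions.
\end{theorem}

\subsection{Relations with Lipschitz Spaces}

Let $(V,d)$ be a finite metric space with a base point $o$. The space $\Lip_0(V)$ consists of the functions on $V$ vanishing at $o$, normed by the Lipschitz constant. We need two lemmas. The first is a finite form of a result of Lindenstrauss \cite{l}.

\begin{lemma}\label{l-lin}
For every finite-dimensional normed space $E$, there exist a finite metric space $V$ of diameter at most $1$ and linear maps $\iota:E\to\Lip_0(V)$ and $\Pi:\Lip_0(V)\to E$ with $\Pi\iota=\mathrm{id}$, $\|\iota\|\le1$, and $\|\Pi\|\le3$.
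\end{lemma}

\begin{proof}
Let $\Omega:=\{\xi\in E^*:\|\xi\|<1/2\}$ and let $\varrho\in C_c^\infty(\Omega)$ be a probability density. Gradients of functions on $\Omega$ take values in $E$. For a Lipschitz function $\Phi$ on $\Omega$, the vector
$$D\Phi:=-\int\Phi\,\nabla\varrho=\int\varrho\,\nabla\Phi$$
has norm at most $\Lip(\Phi)$. Also, $Dx=x$ for $x\in E$, regarded as a linear function on $\Omega$.

Choose $\eta>0$ with $\eta\int\|\nabla\varrho\|\le1/2$. Choose a finite set $V\subset\Omega$ containing $o:=0$ and a measurable map $\pi:\Omega\to V$ with $\|\pi(\xi)-\xi\|\le\eta$. Put $\iota x:=x|_V$ and $\Pi_0\varphi:=-\int(\varphi\circ\pi)\nabla\varrho$. For any Lipschitz extension $\Phi$ of $\varphi$, we have $\|\Pi_0\varphi-D\Phi\|\le\Lip(\Phi)/2$. An extension with the same Lipschitz constant gives $\|\Pi_0\|\le3/2$, and the choice $\Phi=x$ gives $\|\Pi_0\iota-\mathrm{id}\|\le1/2$. Take $\Pi:=(\Pi_0\iota)^{-1}\Pi_0$.
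\end{proof}

The second lemma is the only place where $n\ge2$ is used. Each point of $V$ receives one wide horizontal strip and one very thin vertical strip. The weight is essentially zero along the strips, so a function whose oscillation it controls is nearly constant along each of them. Where the strips of $a$ and $b$ cross, the weight allows the two constants to differ by about $d(a,b)$.

\begin{lemma}\label{l-cross}
Let $n\ge2$ and let $(V,d)$ be a finite metric space of diameter at most $1$. There exist a pattern $(M,h)$, a number $\ez>0$, grid cubes $\{P_a\}_{a\in V}$, and a linear map $U:\Lip_0(V)\to L^\infty(Q_0)$ with the following properties.
\begin{enumerate}
\item[(i)] The function $U\varphi$ has mean zero and equals $\varphi(a)$ on $P_a$. If $\|\varphi\|\le1$, then $\frac13U\varphi$ is adapted to $(M,h)$.
\item[(ii)] If $g\in L^1(Q_0)$ and $\MO(g,Q)\le(\fint_Qh^p)^{1/p}+\ez$ for every grid cube $Q$, then $|g_{P_a}-g_{P_b}|\le Cd(a,b)$ for all $a,b\in V$, with $C$ depending only on $n$ and $p$.
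\end{enumerate}
\end{lemma}

\begin{proof}
Write $\frac19Q_0=I^n$. Let $m$ be the cardinality of $V$, and divide $I$ into $m$ equal intervals $\{I_a\}_{a\in V}$. For a large $L\in\nn$ to be chosen, put $J_a:=3^{-L}I_a$ and $M:=m3^{L+4}$. The cells then have edge length $|J_a|/9$. For $\varphi\in\Lip_0(V)$, define functions on $I$ by
$$\psi:=\sum_b\varphi(b)\one_{\frac13I_b},\qquad\omega:=\sum_b\one_{I_b\setminus\frac13I_b},\qquad\omega_a:=\omega+\sum_bd(a,b)\one_{\frac13I_b}.$$
For $x\in I^n$, let
$$\big(U\varphi(x),h_0(x)\big):=\begin{cases}
(\varphi(a),0),&x_1\in\frac13J_a,\\
(\psi(x_2),\omega_a(x_2)),&x_1\in J_a\setminus\frac13J_a,\\
(\psi(x_2),\omega(x_2)),&x_1\notin\bigcup_aJ_a.
\end{cases}$$
On $Q_0\setminus I^n$, let $h_0:=1$. Let $U\varphi$ vanish outside $\frac13Q_0$, and on $\frac13Q_0\setminus I^n$ let it be the constant that makes its mean zero.

We have $0\le h_0\le1$, and $h_0$ vanishes on a set of measure at least $\frac29\cdot9^{-n}$. Hence $h:=h_0/\|h_0\|_{L^p(Q_0)}$ satisfies $h_0\le h\le2h_0$, and $(M,h)$ is a pattern. For $1\le j\le L+1$, define the grid cubes
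$$Q^j_{a,b}:=3^{-j}\big(I_a\times I_b\times I_o^{n-2}\big)\quad\text{and}\quad P_a:=Q^{L+1}_{a,a}.$$

In (i), only adaptedness needs a proof. Let $\|\varphi\|\le1$. Then $|\varphi|\le1$, $|U\varphi|\le\one_{\frac13Q_0}$, and $|\psi-\varphi(a)|\le\omega_a$. We use the fact that, for intervals $A\not\subset A'$,
\begin{equation}\label{third}
|A\cap\tfrac13A'|\le|A\cap(A'\setminus\tfrac13A')|.
\end{equation}
Let $Q\subset Q_0$ be a cube and write $B:=Q\cap I^n=A_1\times\dots\times A_n$. For any $c\in[-1,1]$, we have $|U\varphi-c|\le2h_0$ on $Q\setminus I^n$. So it suffices to find such a $c$ with $\int_B|U\varphi-c|\le3\int_Bh_0$.

\emph{Case} 1) $A_1\subset J_a$ for some $a$. Then $|U\varphi-\varphi(a)|\le h_0$ on $B$, and we take $c:=\varphi(a)$.

\emph{Case} 2) $A_1$ lies in no $J_a$. Applying \eqref{third} to $A_1$ and each $J_a$, we get
$$\int_B|U\varphi(x)-\psi(x_2)|\,dx\le\int_Bh_0\quad\text{and}\quad\int_B\omega(x_2)\,dx\le2\int_Bh_0.$$
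It remains to choose $c$ with $\int_{A_2}|\psi-c|\le\int_{A_2}\omega$. If $A_2\subset I_b$ for some $b$, take $c:=\varphi(b)$. Otherwise take $c:=0$ and use \eqref{third}. This proves (i).

We turn to (ii). Let $a\ne b$, and follow the route
$$P_a=Q^{L+1}_{a,a}\ \longrightarrow\ Q^{L+1}_{a,b}\ \longrightarrow\ Q^1_{a,b}\ \longrightarrow\ Q^1_{b,b}\ \longrightarrow\ Q^{L+1}_{b,b}=P_b.$$
If $Q'$ is obtained by moving a cube $Q$ along an axis by $\ell(Q)/3$, then
$$|g_Q-g_{Q'}|\le2\MO(g,Q)+2\MO(g,Q').$$

The first arrow takes at most $M$ such moves. They pass through grid cubes in $I^n\cap\{x_1\in\frac13J_a\}$, where $h=0$. So the average of $g$ changes by at most $4M\ez$.

For the second arrow, $h\le2d(a,b)\one_{J_a}(x_1)$ on $Q^1_{a,b}$. So the average changes by at most
$$3^n\sum_{j=1}^L\MO(g,Q^j_{a,b})\le3^n\sum_{j=1}^L\big[2\cdot3^{(j-L)/p}d(a,b)+\ez\big]\le C_1d(a,b)+3^nL\ez,$$
where $C_1$ depends only on $n$ and $p$. The same estimate with $a=b$ shows that the fourth arrow costs at most $3^nL\ez$.

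The third arrow takes at most $9m$ moves. They pass through grid cubes of edge length $|I|/(3m)$ in $I^n\cap\{x_2\in\frac13I_b\}$. There $h\le2$, and $h=0$ unless $x_1\in\bigcup_{v\in V}J_v$, a set of measure $3^{-L}|I|$. So the average changes by at most $36m[2(3^{1-L}m)^{1/p}+\ez]$.

Choose first $L$ large and then $\ez$ small, so that all terms other than $C_1d(a,b)$ add up to less than the least positive distance in $V$. Then (ii) holds with $C:=C_1+1$, and Lemma \ref{l-cross} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sum}]
By translation and dilation, we may assume that $\cx$ is $Q_0$ or $\rn$. For each $i$, apply Lemma \ref{l-lin} to $E_i$ to obtain $V_i$, $\iota_i$, and $\Pi_i$. Then apply Lemma \ref{l-cross} to $V_i$ to obtain a pattern, together with $\ez_i$, $\{P_{i,a}\}_a$, and $U_i$. Choose $K_i$ for this pattern and $\ez_i$ as in Proposition \ref{p-av}(i). Split $\zz_+$ into consecutive blocks $\Gamma_i$ of $K_i$ integers, and use the $i$-th pattern for every $k\in\Gamma_i$.

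For $x=\{x_i\}_i$, let $Sx$ be the function \eqref{F} with $u_R:=U_i\iota_ix_i$ for $R\in\sd_k$ and $k\in\Gamma_i$. By Lemma \ref{l-cross}(i) and Proposition \ref{p-sum}, $\|S\|\ls1$. If $x$ is finitely supported, $Sx$ is a step function.

For $f\in JN_p(\cx)$, define $\varphi_i\in\Lip_0(V_i)$ by
$$\varphi_i(a):=(\mathcal A_{\Gamma_i}f)_{P_{i,a}}-(\mathcal A_{\Gamma_i}f)_{P_{i,o}},$$
and put $Tf:=\{\Pi_i\varphi_i\}_i$. Proposition \ref{p-av}(i) and Lemma \ref{l-cross}(ii) give $\|\varphi_i\|\ls\|f\|_{JN_p(Q_0)}$, so $\|T\|\ls1$. If $f=Sx$, then $\varphi_i=\iota_ix_i$ by Proposition \ref{p-av}(ii) and Lemma \ref{l-cross}(i). Hence $TSx=x$.
\end{proof}

\subsection{Isomorphic Type and Approximation Property}

Fix a sequence $\{G_i\}_i$ of finite-dimensional normed spaces, each repeated infinitely often, such that every finite-dimensional normed space is $2$-isomorphic to some $G_i$. The space $\cz:=(\bigoplus_iG_i)_\infty$ is, up to isomorphism, the universal conjugate space of Johnson \cite{j}.

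\begin{theorem}\label{t-main}
Let $n\ge2$, $p\in(1,\infty)$, and let $\cx$ be $\rn$ or a cube of $\rn$.
\begin{enumerate}
\item[(i)] For every separable Banach space $Y$, the dual $Y^*$ is isomorphic to a complemented subspace of $JN_p(\cx)$.
\item[(ii)] $JN_p(\cx)$ fails the approximation property.
\item[(iii)] $JN_p(\cx)$ is isomorphic to $\cz$. In particular, its isomorphic type does not depend on $p$, $n$, or $\cx$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t-sum}, $\cz$ is isomorphic to a complemented subspace of $X:=JN_p(\cx)$.

For (i), we recall the argument of \cite{j}. Let $Y_1\subset Y_2\subset\cdots$ be finite-dimensional subspaces with dense union in $Y$. The map $y^*\mapsto\{y^*|_{Y_i}\}_i$ embeds $Y^*$ isometrically into $(\bigoplus_iY_i^*)_\infty$. Pointwise limits on $\bigcup_iY_i$ along a free ultrafilter define a contractive left inverse. Finally, $(\bigoplus_iY_i^*)_\infty$ is isomorphic to a sum of some of the summands of $\cz$. So $Y^*$ is isomorphic to a complemented subspace of $\cz$, and (i) follows.

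The approximation property passes to complemented subspaces, and there is a separable reflexive space without it \cite{e}. Such a space is the dual of a separable space, so (i) implies (ii).

For (iii), we use Pe{\l}czy\'nski's decomposition method. Since $X$ is the dual of the separable space $HK_{p'}(\cx)$, we have $\cz\cong X\oplus X_1$ as well as $X\cong\cz\oplus X_2$ for some spaces $X_1$ and $X_2$. Also $\cz\cong\ell^\infty(\cz)\cong\cz\oplus\cz$. Therefore
$$\cz\cong\ell^\infty(X)\oplus\ell^\infty(X_1)\cong X\oplus\cz\cong\cz\oplus\cz\oplus X_2\cong X.\qedhere$$
\end{proof}

\section{One-Dimensional Counterparts}\label{s4}

Now let $n=1$. We show that $JN_p$ is then no longer universal (Subsection \ref{s41}), but still has no unconditional structure (Subsection \ref{s42}).

If $\cx$ is an interval, the map $f\mapsto(f-f_\cx)\one_\cx$ is bounded from $JN_p(\cx)$ to $JN_p(\rr)$. Indeed, at most two intervals of a non-overlapping family straddle an endpoint of $\cx$, and these are controlled by \eqref{JN}. Restriction is a left inverse of this map. Thus $JN_p(\cx)$ and $VJN_p(\cx)$ are complemented in $JN_p(\rr)$ and $VJN_p(\rr)$, respectively.

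\subsection{Cotype of the Predual}\label{s41}

A Banach space has \emph{cotype} $s$ if $(\sum_i\|g_i\|^s)^{1/s}\le C\,\ee\|\sum_i\epsilon_ig_i\|$ for all finite families $\{g_i\}_i$ in it.

\begin{theorem}\label{t-cot}
Let $n=1$ and $r\in(1,2]$ with $r<p$. Then $HK_{p'}(\cx)$ and $[JN_p(\cx)]^*$ have cotype $r'$. In particular, $JN_p(\cx)$ has no complemented copy of $\ell^1$ and is not isomorphic to $\cz$.
\end{theorem}

Intervals are open in this subsection, except for those of dyadic lattices. For $k\in\zz$, let
$$\sj_k:=\{((j-1)2^{-k},(j+1)2^{-k}):j\in\zz\}\quad\text{and}\quad\sj:=\bigcup_k\sj_k.$$
For $J\in\sj$, put $\beta_J(G):=|J|^{-1}\inf_A\sup_{3J}|G-A|$, the infimum being over affine functions $A$. We use the following form of Dorronsoro's theorem \cite{d}. It follows by dilation from the characterization of $F^1_{s,2}(\rr)=W^{1,s}(\rr)$ by oscillations \cite[Theorem 3.5.1]{tr}, in which the supremum norm is allowed because $1>\max\{1/s,1/2\}$.

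\begin{lemma}\label{l-dor}
If $s\in(1,\infty)$ and $G\in W^{1,s}(\rr)$, then $\|(\sum_{J\in\sj}\beta_J(G)^2\one_J)^{1/2}\|_{L^s}\ls\|G'\|_{L^s}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-cot}]
Cotype passes to biduals and to subspaces, and $\ell^\infty$ has no finite cotype. So it suffices to treat $HK_{p'}(\rr)$. Fix finitely many $f_i$ with $\sum_i\|f_i\|_{JN_p(\rr)}^r\le1$. By duality and density, we have to show that, for compactly supported Lipschitz functions $G_i$,
\begin{equation}\label{cot}
\sum_i\int f_iG_i'\ls\ee\Big\|\sum_i\epsilon_iG_i'\Big\|_{HK_{p'}(\rr)}.
\end{equation}

\emph{Step} 1) \emph{A controlling measure.} Let $\rho_0(Q):=(\sum_i\fint_Q|f_i-(f_i)_Q|^r)^{1/r}$. By \eqref{JN} and the Minkowski inequality, $\sum_j|Q_j|\rho_0(Q_j)^p\ls1$ for disjoint intervals $Q_j$. Let $\Theta(t)$ be the supremum of these sums over families in $(-\infty,t)$. Then $\Theta(t)-\Theta(s)\ge(t-s)\rho_0((s,t))^p$ for $s<t$. Put $d\nu:=d\Theta+e^{-|x|}dx$. Since $\rho_0$ depends continuously on the endpoints, we obtain
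$$\nu(\rr)\ls1\quad\text{and}\quad\rho_0(Q)\le\rho(Q):=[\nu(Q)/|Q|]^{1/p}\quad\text{for every interval }Q.$$

\emph{Step} 2) \emph{An expansion adapted to $\nu$.} For $J\in\sj$ with center $z_J$, let $\phi_J(x):=(1-2|x-z_J|/|J|)_+$. Put
$$a_J(f):=\int f\phi_J'\quad\text{and}\quad a_J:=\Big[\sum_ia_J(f_i)^2\Big]^{1/2}.$$
Since $r\le2$, we have $a_J\le2\rho(J)$.

Fix $\eta\in(0,1)$ with $(63/64)^{1/p'}+\eta^{1/p}<1$. Call $J$ \emph{balanced} if each of its two outer quarters has $\nu$-measure at least $\eta\nu(J)$. In that case, let $\pi_J$ be the convex combination of the normalized restrictions of $\nu$ to these quarters that has barycenter $z_J$. Otherwise, let $\pi_J:=\nu|_J/\nu(J)$. In both cases, $\pi_J$ is a probability measure and $\pi_J\le\eta^{-1}\nu|_J/\nu(J)$.

The \emph{parents} of $J\in\sj_k$ are the $I\in\sj_{k-1}$ with $\phi_I(z_J)\ne0$. They satisfy $J\subset I\subset3J$. For a compactly supported Lipschitz function $G$ and $J\in\sj_k$, put
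$$D_J(G):=\int G\,d\pi_J-\sum_{I\in\sj_{k-1}}\phi_I(z_J)\int G\,d\pi_I,\qquad G^{[k]}:=\sum_{I\in\sj_k}\Big(\int G\,d\pi_I\Big)\phi_I.$$
Then $G^{[k]}-G^{[k-1]}=\sum_{J\in\sj_k}D_J(G)\phi_J$. As $k\to\infty$, the functions $G^{[k]}$ converge uniformly to $G$, with uniformly bounded supports and derivatives. As $k\to-\infty$, the sum defining $G^{[k]}$ has at most three nonzero terms, and $|a_J(f)|\le2|J|^{-1/p}\|f\|_{JN_p(\rr)}$ tends to zero. Hence
\begin{equation}\label{exp}
\int fG'=\sum_{k\in\zz}\sum_{J\in\sj_k}a_J(f)D_J(G)\quad\text{for all }f\in JN_p(\rr).
\end{equation}

\emph{Step} 3) \emph{The main estimate.} We claim that, if $G$ vanishes outside an interval $Q$ and $|G'|\le1/|Q|$, then
\begin{equation}\label{key}
\sum_{J\in\sj}a_J|D_J(G)|\ls\rho(Q).
\end{equation}
Only those $J$ for which $3J$ meets $Q$ contribute. We divide them into three classes.

First, suppose that $3J\not\subset Q$. Each $\sj_k$ contains boundedly many such $J$, and $|G|\ls\min\{1,|J|/|Q|\}$ on $3J$. If $I$ is $J$ or a parent of $J$, then
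$$a_J\,\pi_I(Q)\ls\Big[\frac{\nu(I)}{|J|}\Big]^{1/p}\frac{\nu(I\cap Q)}{\nu(I)}\le\Big[\frac{\nu(Q)}{|J|}\Big]^{1/p}.$$
Thus $a_J|D_J(G)|\ls\rho(Q)(|Q|/|J|)^{1/p}\min\{1,|J|/|Q|\}$, which is summable over the scales.

Second, suppose that $3J\subset Q$ and that $J$ and its parents are all balanced. Then $D_J$ annihilates affine functions, so $|D_J(G)|\le2|J|\beta_J(G)$. Also $|a_J(f_i)|\le8\beta_J(\Phi_i)$, where $\Phi_i$ is the compactly supported primitive of $[f_i-(f_i)_Q]\one_Q$. By the Cauchy--Schwarz and H\"older inequalities, $r\le2$, and Lemma \ref{l-dor}, this class contributes at most a constant times
$$\Big(\sum_i\|\Phi_i'\|_{L^r}^r\Big)^{1/r}\|G'\|_{L^{r'}}\le\rho_0(Q)\le\rho(Q).$$

For the remaining $J$, we use $|D_J(G)|\le3|J|/|Q|$. It then suffices to prove that
\begin{equation}\label{pack}
\sum_{I\in\sj,\ I\subset Q,\ I\ \text{not balanced}}|I|\rho(I)\ls|Q|\rho(Q).
\end{equation}
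By the one-third trick (see \cite{mei}), each $I$ lies in an interval $I^\sharp$ of one of two fixed dyadic lattices, with $|I^\sharp|\le6|I|$. A given $I^\sharp$ arises from boundedly many $I\in\sj$. Put $\Psi(A):=\nu(A\cap Q)^{1/p}|A|^{1/p'}$, and let $\Delta(A)$ be $\Psi(A)$ minus the sum of $\Psi$ over the $64$ equal subintervals of $A$. By the H\"older inequality, $\Delta(A)\ge0$.

If $I\subset Q$ is not balanced, one of the $64$ subintervals of $I^\sharp$ lies in a quarter of $I$ of measure less than $\eta\nu(I)$. Hence
$$\Delta(I^\sharp)\ge\big[1-(63/64)^{1/p'}-\eta^{1/p}\big]\Psi(I^\sharp)\gtrsim|I|\rho(I).$$
In each lattice, the sum of $\Delta(A)$ over all $A$ with $|A|\le6|Q|$ telescopes. It is at most six times the sum of $\Psi$ over the top generation, which is $\ls|Q|\rho(Q)$. This proves \eqref{pack}, and hence \eqref{key}.

\emph{Step} 4) \emph{Conclusion.} Each $D_J$ is a compactly supported measure of total mass zero. So $D_J(G)=\int b_JG'$ for a bounded, compactly supported function $b_J$. By \eqref{key}, every finite sum $b=\sum_J\pm a_Jb_J$ satisfies $\MO(b,Q)\ls\rho(Q)$ for all $Q$, whence $\|b\|_{JN_p(\rr)}^p\ls\nu(\rr)\ls1$. Consequently, $\sum_Ja_J|D_J(G)|\ls\|G'\|_{HK_{p'}(\rr)}$ for every compactly supported Lipschitz function $G$. By \eqref{exp} and the Cauchy--Schwarz and Khintchine inequalities,
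$$\sum_i\int f_iG_i'\le\sum_Ja_J\Big[\sum_iD_J(G_i)^2\Big]^{1/2}\ls\ee\sum_Ja_J\Big|D_J\Big(\sum_i\epsilon_iG_i\Big)\Big|.$$
This gives \eqref{cot} and proves Theorem \ref{t-cot}.
\end{proof}

\subsection{Local Unconditional Structure}\label{s42}

Let $E$ be a finite-dimensional subspace of a Banach space $X$. Let $\chi(E,X)$ be the infimum of all $\lambda$ for which there are finitely many $a_\kappa\in E^*$ and $b_\kappa\in X$ such that, for all $f\in E$ and all signs,
\begin{equation}\label{lust}
f=\sum_\kappa a_\kappa(f)b_\kappa\quad\text{and}\quad\Big\|\sum_\kappa\pm a_\kappa(f)b_\kappa\Big\|\le\lambda\|f\|.
\end{equation}
Following Gordon and Lewis \cite{gl}, $X$ has \emph{local unconditional structure} if $\chi(X):=\sup_E\chi(E,X)$ is finite.

\begin{theorem}\label{t-lust}
For $M\ge2$, let $S_M$ be the space of functions that are constant on each of the $M$ equal subintervals of $[0,1]$. Then $\chi(S_M,JN_p([0,1]))\sim(\log M)^{1/p}$.
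\end{theorem}

The proof forces certain matrices of rank one to be nearly scalar. An obstruction of a similar kind was used by Johnson, Lindenstrauss, and Schechtman \cite{jls} for the Kalton--Peck space.

\begin{proof}
By \eqref{JN}, $\|f-f_{[0,1]}\|_{L^p}\ls(\log M)^{1/p}\|f\|_{JN_p}$ on $S_M$. Expanding $f-f_{[0,1]}$ in the indicators of the subintervals gives the upper bound.

For the lower bound, let $N\in\nn$, $D:=2N+2$, and $M\ge4\cdot3^D$. Assuming \eqref{lust}, we show that $\lambda\gtrsim N^{1/p}$. By an affine change of variable, we replace $[0,1]$ by an interval $\Omega\supset[-2\cdot3^D,2\cdot3^D]$ with integer endpoints, divided into unit intervals. Normalize each $b_\kappa$ to have mean zero on $\Omega$. Put
$$\Lambda(f,g):=\sum_\kappa|a_\kappa(f)|\,\Big|\int b_\kappa g\Big|\quad\text{and}\quad e_A:=\frac{\one_A}{|A|}.$$
An \emph{atom} on an interval $A$ is a function $g$ of mean zero with $|g|\le e_A$.

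Let $2\le L\le l$, and let $R\subset\Omega$ have integer endpoints and length $3^l$. Let $\Sigma_L(R)$ consist of the functions $u$ with $|u|\le\one_{\frac13R}$ that are constant on $\frac19R$ and on each of the $3^L$ equal subintervals of $R$. Define
$$\gamma_L(R):=\sup\{\Lambda(u,g):u\in\Sigma_L(R),\ g\text{ an atom on }\tfrac19R\}.$$

\emph{Step} 1) We claim that
\begin{equation}\label{carl}
\sum_{l=L}^D\ \sum_{x\in\zz,\,|x|\le3^D}\gamma_L([x,x+3^l])^p\ls L\,3^D\lambda^p.
\end{equation}
Take integers $l_0\in(D-L,D]$ and $y\in[-2\cdot3^D,3^D]$, and put $R_0:=[y,y+3^{l_0}]$. Carry out the construction of Section \ref{s2} on $R_0$, using in every generation the pattern $(3^L,(9/8)^{1/p}\one_{Q_0\setminus\frac19Q_0})$. Let $R$ range over the resulting intervals with $W(R)>0$ and $|R|\ge3^L$. The intervals $\frac19R$ do not overlap.

Take $u_R\in\Sigma_L(R)$, atoms $g_R$ on $\frac19R$, and $t_R\ge0$ with $\sum_Rt_R^{p'}\le1$. Put
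$$f_\epsilon:=\sum_R\epsilon_RW(R)u_R\quad\text{and}\quad g_{\epsilon'}:=\sum_R\epsilon'_Rt_R|R|^{1/p}g_R.$$
Each $\frac12u_R\circ\tau_R$ is adapted to the pattern, so $\|f_\epsilon\|_{JN_p}\ls|R_0|^{1/p}$ by Proposition \ref{p-sum}. By the H\"older inequality, $g_{\epsilon'}$ has norm $\ls1$ in $[JN_p(\Omega)]^*$. Applying the Cauchy--Schwarz and Khintchine inequalities for each $\kappa$, and then \eqref{lust}, we obtain
$$\sum_Rt_RW(R)|R|^{1/p}\Lambda(u_R,g_R)\ls\ee\Lambda(f_\epsilon,g_{\epsilon'})\ls\lambda|R_0|^{1/p}.$$
Thus $\sum_R|R_0|^{-1}W(R)^p|R|\,\gamma_L(R)^p\ls\lambda^p$. In each generation the weights add up to $1$, and they depend only on the position of $R$ relative to $y$. Summing over $y$ and $l_0$ gives \eqref{carl}.

\emph{Step} 2) Let $A\subset\Omega$ be an interval whose thirds $P_1,P_2,P_3$ have integer endpoints. For fixed $\kappa$, put $m_{ij}:=a_\kappa(\one_{P_i})\int b_\kappa e_{P_j}$. Since $m_{11}m_{22}=m_{12}m_{21}$,
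$$|m_{11}|\le|m_{11}-m_{22}|+|m_{12}m_{21}|^{1/2}\le\Big|\sum_i(m_{i1}-m_{i2})\Big|+2\sum_{i\ne j}|m_{ij}|.$$
The sum of $m_{11}$ over $\kappa$ equals $1-|P_1|/|\Omega|\ge1/2$. The first term on the right sums to $\Lambda(\one_A,e_{P_1}-e_{P_2})$. Hence, if $|A|$ is a power of $3$ and $9A\subset\Omega$,
\begin{equation}\label{rank}
1\ls\gamma_2(9A)+\sum_{i\ne j}\Lambda(\one_{P_i},e_{P_j}).
\end{equation}

\emph{Step} 3) Choose an integer $y\in[0,3^{2N})$ uniformly at random, and let $A_{2N}:=[y,y+3^{2N}]$. For $l=2N-1,\dots,0$, let $A_l$ be a uniformly random third of $A_{l+1}$. For $\sigma\in\{-1,1\}$, put $V_l^\sigma:=A_l+\sigma3^l$, and let $H_l^\sigma$ be the interval of length $3^{l+2}$ adjacent to $A_l$ on the side $\sigma$. It contains $V_l^\sigma$ and $V_{l+1}^\sigma$, and $A_l\subset3H_l^\sigma$.

Let $0\le l<N$, and let $P$ be another third of $A_{l+1}$, lying on the side $\sigma$ of $A_l$. Then
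$$e_P=(e_P-e_{V_l^\sigma})+\sum_{i=0}^{N-1}g_i^\sigma+e_{V_{l+N}^\sigma},\qquad g_i^\sigma:=e_{V_{l+i}^\sigma}-e_{V_{l+i+1}^\sigma}.$$
The first term is $9$ times an atom on $H_l^\sigma$, so it contributes at most $9\gamma_4(9H_l^\sigma)$ to $\Lambda(\one_{A_l},e_P)$. By \eqref{lust} and \eqref{JN}, the last term contributes $\ls\lambda3^{-N/p}$.

The function $g_i^\sigma$ is $9$ times an atom on $H_{l+i}^\sigma$. Fix $\sigma$ and condition on $\{A_j\}_{j\ge l+i}$. Then $g_i^\sigma$ is determined, and $A_l$ is uniformly distributed among the $3^i$ equal subintervals $B$ of $A_{l+i}$. The function $\sum_B\epsilon_B\one_B$ belongs to $\Sigma_{i+4}(9H^\sigma_{l+i})$. So, by the Cauchy--Schwarz and Khintchine inequalities, the conditional mean of $\Lambda(\one_{A_l},g_i^\sigma)$ is
$$3^{-i}\sum_B\Lambda(\one_B,g_i^\sigma)\ls3^{-i/2}\,\ee\Lambda\Big(\sum_B\epsilon_B\one_B,g_i^\sigma\Big)\ls3^{-i/2}\gamma_{i+4}(9H_{l+i}^\sigma).$$
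Taking expectations in \eqref{rank} with $A=A_{l+1}$, we arrive at
$$1\ls\ee\gamma_2(9A_{l+1})+\sum_{\sigma=\pm1}\sum_{i=0}^{N-1}3^{-i/2}\,\ee\gamma_{i+4}(9H_{l+i}^\sigma)+\lambda3^{-N/p}.$$
Each interval here has length at most $3^D$. Its left endpoint is an integer in $[-3^D,3^D]$ that takes each value with probability at most $3^{-2N}$. Summing over $0\le l<N$ and using the H\"older inequality and \eqref{carl}, we get
$$N\ls\lambda N^{1/p'}\sum_{i\ge0}3^{-i/2}(i+4)^{1/p}+\lambda N3^{-N/p}\ls\lambda N^{1/p'}.$$
This proves Theorem \ref{t-lust}.
\end{proof}

Together, Theorems \ref{t-sum} and \ref{t-lust} cover all dimensions. Let $JN_p^{\rm d}(Q_0)$ be defined as $JN_p(Q_0)$, but with dyadic cubes only.

\begin{corollary}\label{c-lust}
Let $n\ge1$ and $p\in(1,\infty)$.
\begin{enumerate}
\item[(i)] None of $JN_p(\cx)$, $VJN_p(\cx)$, and $HK_{p'}(\cx)$ has local unconditional structure. Thus none of them is isomorphic to a complemented subspace of a Banach lattice, and none has an unconditional basis.
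\item[(ii)] $JN_p(\cx)$ is not isomorphic to a complemented subspace of $JN_p^{\rm d}(Q_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the following facts from \cite{gl} and \cite[Chapter 17]{djt}. Banach lattices, and in particular spaces with an unconditional basis, have local unconditional structure. If the identity of $Y$ factors as $TS$ through $X$, then $\chi(Y)\le\|S\|\,\|T\|\,\chi(X)$. The number $\chi(X)$ is finite if and only if $\chi(X^*)$ is. Finally, $\chi$ is unbounded on the class of finite-dimensional spaces.

For $JN_p(\cx)$ and $VJN_p(\cx)$, (i) now follows from Theorem \ref{t-sum} if $n\ge2$ and from Theorem \ref{t-lust} if $n=1$. For $HK_{p'}(\cx)$, it follows by duality.

For (ii), fix $r\in(1,p)$. By the dyadic form of \eqref{JN} (see \cite{km}), $L^r$ oscillations define an equivalent norm on $JN_p^{\rm d}(Q_0)$. The Haar system is unconditional in $L^r$, so all bounded Haar multipliers act boundedly on this space. It is therefore isomorphic to a Banach lattice of sequences, and (ii) follows from (i).
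\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] For no wavelet basis of $L^p$ is the $JN_p$ norm equivalent to a quantity that depends only on the absolute values of the coefficients. Otherwise this basis would be an unconditional basis of $VJN_p$.
\item[(ii)] Let $n=1$. Disjointly supported Haar functions span $\ell^{p'}$ in $HK_{p'}(\cx)$. So Theorem \ref{t-cot} shows that $JN_p(\cx)$ and $JN_q(\cx)$ are not isomorphic when $p<\min\{q,2\}$. Our methods do not decide the case $2\le p<q$, nor whether $JN_p(\rr)$ has the approximation property.
\end{enumerate}
\end{remark}

\end{document}
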